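\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\ba}{\mathbf a}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\te}{\tilde\eta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Modulating fronts and pulsating bores for the free boundary\\ Navier--Stokes equations on an inclined plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a two-dimensional viscous film on an inclined or vertical plane, governed by the free boundary Navier--Stokes equations with no slip, gravity and surface tension. For every supercritical Reynolds number up to $26$ and every sufficiently large Weber number, we construct two families of exact solutions that are time-periodic in a moving frame and steady in none. First, we obtain modulating fronts, which connect the flat film to a periodic wave train. They exist for all speeds outside a short interval around the kinematic wave speed, and those with speed zero describe the downstream growth and saturation of waves on a periodically excited film. Second, we obtain pulsating bores, which connect two flat films of different depth through a localized wave packet. The proof uses a center manifold reduction in the unbounded spatial variable. The main difficulties are the quasilinear free boundary and the signs of the reduced coefficients, which we determine without numerical input.
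\end{abstract}

\section{Introduction}

A liquid film running down a plane is a classical example of a hydrodynamic instability with a free surface. Above a critical Reynolds number the flat film is unstable to long waves \cite{Ben,Yih}. In the experiments \cite{Kap,LPG} the film is excited periodically at the inlet. It looks flat for some distance, then waves grow, and further downstream they saturate to a periodic wave train. This flow is periodic in time, but there is no frame in which it is steady. Its nonlinear description goes back to formal long-wave and amplitude expansions \cite{Bny,Gje,Lin}.

Such a flow is an example of a \emph{modulating front}. By this we mean a solution that is time-periodic in a frame $\xi=x-ct$, converges to a homogeneous state at one end, and converges to a periodic traveling wave with phase velocity $c_p\ne c$ at the other. Equivalently, it is a function of $x-ct$ and $x-c_pt$ that is periodic in the second argument. Modulating fronts have been constructed for the Swift--Hohenberg equation \cite{CE,EW} and for the Navier--Stokes equations between rigid walls \cite{HS}, see also \cite{IM}. For free surface flows, the results concern model equations: Swift--Hohenberg equations coupled to a conservation law \cite{H20,H21} and an asymptotic thin-film equation \cite{HJ}.

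For the full equations of film flow, Pukhnachev \cite{Puk} obtained small periodic traveling waves, see also \cite{NTY}, and Abraham and Wheeler \cite{AW} recently constructed a global branch. Stevenson and Tice \cite{ST} constructed bores for shallow layers with Navier slip. All of these solutions are steady in a moving frame. To our knowledge, the existence of a modulating front has been open for every free boundary Navier--Stokes problem, and so has the existence of a time-periodic bore. In this paper we construct both.

We measure lengths by the depth $h_0$ of the flat film and velocities by its surface velocity $U_0$. The fluid occupies $0<y<h(t,x)$, $x\in\R$, and satisfies
\begin{subequations}\label{NS}
\begin{align}
R(\bu_t+\bu\cdot\nabla\bu)&=-\nabla p+\Delta\bu+(2,-G),\quad \nabla\cdot\bu=0&&\text{in }0<y<h,\\
(-p+2\mathbb D\bu)\mathbf n&=S\kappa\,\mathbf n,\quad h_t+u_1h_x=u_2&&\text{on }y=h,\\
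\bu&=0&&\text{on }y=0.
\end{align}
\end{subequations}
Here $\mathbb D\bu$ is the symmetric gradient, $\mathbf n$ the outer normal and $\kappa=h_{xx}(1+h_x^2)^{-3/2}$. Moreover, $R$ is the Reynolds number, $G=2\cot\theta$ for the inclination $\theta\in(0,\pi/2]$, and $S=WR$. The Weber number $W$ is the surface tension divided by the density and by $U_0^2h_0$. The flat film of depth $H$ has velocity $(2Hy-y^2,0)$ and flux $\frac23H^3$. We perturb the film with $H=1$ and write $U(y)=2y-y^2$.

\subsection{Linear dispersion relation and neutral waves}

A long wave $e^{i(kx-\Omega t)}$ on the flat film satisfies
\[
\Omega\approx 2k+ik^2\Big(\tfrac8{15}(R-R_c)-\tfrac13Sk^2\Big),\qquad R_c=\tfrac54\cot\theta .
\]
Thus mass is transported with the kinematic wave speed $2$, and for $R>R_c$ a band of wave numbers $0<k<k_0$ is unstable. We assume throughout that
\begin{equation}\tag{H}\label{H}
R_c<R\le26,\qquad W\ge W_*,
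\end{equation}
where $W_*$ is an absolute constant, which we enlarge finitely many times. For a given liquid, $W$ is proportional to $h_0^{-5}$. Hence \eqref{H} holds for all sufficiently thin films of any liquid with positive surface tension on a vertical wall. For strong surface tension it covers inclinations down to $3^\circ$.

Lemma \ref{neutral} shows that under \eqref{H} there is exactly one neutral wave. Its wave number $k_0$ and phase velocity $\gamma_0$ satisfy
\[
k_0^2\approx\frac{8(R-R_c)}{5RW},\qquad \gamma_0\approx2-2k_0^2 .
\]

\subsection{Existence of fronts and bores: strategy, challenges and results}

Our strategy comes from Hilder's study \cite{H21} of a dispersive Swift--Hohenberg equation with a conservation law, which builds on \cite{EW}. He observed that a mismatch between the frame speed and the phase velocity leaves only finitely many central spatial eigenvalues, separated by a gap from the rest. He also observed that the conserved mode can be integrated out, unless the frame moves with the group velocity of that mode. We therefore distinguish two cases, where $M$ is an absolute constant and $\eps$ is the amplitude of the solution.
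\begin{description}
\item[Scenario I:] $|c-2|\ge Mk_0^2$. The center manifold is two-dimensional.
\item[Scenario II:] $c=2+O(\eps)$. The center manifold is three-dimensional.
\end{description}

Two challenges are absent in the model equation. First, \eqref{NS} is quasilinear, has nonlinear boundary conditions, and offers no convenient phase space for an evolution in $\xi$. We eliminate the flow field and obtain an exact nonlocal conservation law for $h$. We then reduce this equation without a phase space, in the spirit of \cite{FS,CWW}. Second, the reduced coefficients are determined by Orr--Sommerfeld problems that cannot be solved explicitly. We find their signs from a parity property of the long-wave expansion.

Our results are as follows, see Theorems \ref{thmI} and \ref{thmII} for the precise statements.

\begin{theorem}\label{main1}
Assume \eqref{H}. For every $c$ with $|c-2|\ge Mk_0^2$, the system \eqref{NS} has a family of modulating fronts with speed $c$. The flat film lies downstream if $c>2$ and upstream if $c<2$. In particular, for every frequency slightly below $k_0\gamma_0$ there is a flow with this frequency in the laboratory frame, which converges to the flat film as $x\to-\infty$ and to a periodic traveling wave as $x\to+\infty$.
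\end{theorem}

\begin{theorem}\label{main2}
Assume \eqref{H}. For every small $\eps>0$, the system \eqref{NS} has a solution that is time-periodic, but not steady, in the frame with speed $c=2+4\eps+\frac83\eps^2$. It converges to the flat film of depth $1+2\eps$ upstream and to the flat film of depth $1$ downstream.
\end{theorem}

\begin{remark}
The time dependence in Theorem \ref{main2} is necessary, since no steady bore of size $O(\eps)$ has these end states, see Remark \ref{nosteady}. This differs from the time-periodic viscous shocks in \cite{SS,TZ}, which bifurcate from a steady shock under spectral assumptions.
\end{remark}

\begin{remark}
The solutions have small amplitude and wave numbers close to $k_0$, and we make no claim about their stability. The bound $R\le26$ comes from the energy estimate in Lemma \ref{coercive}. Larger Reynolds numbers and moderate Weber numbers remain open, as do fronts with speed in the excluded interval, which contains $\gamma_0$.
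\end{remark}

\subsection{Outline}

Section \ref{sec2} determines the neutral wave and the nonlinear flux that it generates. In Section \ref{sec3} we derive the equation for the surface, analyze its spectrum and construct the center manifold. Section \ref{sec4} treats the reduced equations and their heteroclinic orbits in the two scenarios.

\section{Spatially periodic waves}\label{sec2}

In this section, constants are independent of $R$, $G$ and $W$.

\subsection{Weak formulation and linearization}

We write $h=1+\eta$ and $\bu=(U(y),0)+\bw$ with $\bw=(\phi_y,-\phi_x)$ and $\phi=\phi_y=0$ at $y=0$. We test the momentum equation with $\bv=(\chi_y,-\chi_x)$, where $\chi$ has compact support in $x$ and $\chi=\chi_y=0$ at $y=0$. Since $U''=-2$ and $U'(h)=-2\eta$, we obtain
\begin{multline}\label{weak}
\iint_{0<y<h}R\big(\bw_t+U\bw_x+w_2U'\mathbf e_1+\bw\cdot\nabla\bw\big)\cdot\bv+2\,\mathbb D\bw:\mathbb D\bv\;dx\,dy\\
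=\int_{y=h}2\eta(v_1-\eta_xv_2)+(G\eta-S\kappa)\frac{d}{dx}\chi(x,h)\;dx .
\end{multline}
The kinematic condition becomes
\begin{equation}\label{mass}
\eta_t+Q_x=0,\qquad Q=\eta-\tfrac13\eta^3+\phi|_{y=h},
\end{equation}
where $\frac23+Q$ is the flux. Conversely, a sufficiently regular solution of \eqref{weak}--\eqref{mass} solves \eqref{NS}. Interior test functions give the pressure, and the remaining ones give the stress condition after a function of $t$ is added to $p$.

We seek solutions that depend on $\xi=x-ct$ and $2\pi$-periodically on $\tau=\omega t$, and expand them in the modes $e^{i(k\xi-n\tau)}$. To fix the domain we use a regularizing extension of $\eta$, as in \cite{Bea}. We set
\begin{equation}\label{flat}
y=z+\te(\xi,\tau,z),\qquad \widehat{\te}=z\,e^{-(1-z)\Lambda}\,\hat\eta,\qquad \Lambda(k,n)=(1+k^2+|n|)^{1/2},
\end{equation}
with $0<z<1$, and keep the letters $\phi,\chi,\bw$ for the pull-backs. With $J=1+\te_z$ and $T=\omega\partial_\tau-c\partial_\xi$, we have $dx\,dy=J\,d\xi\,dz$ and
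\begin{equation}\label{chain}
\partial_y=J^{-1}\partial_z,\qquad \partial_x=\partial_\xi-\te_\xi J^{-1}\partial_z,\qquad \partial_t=T-(T\te)J^{-1}\partial_z .
\end{equation}

Let $V=\{\phi\in H^2(0,1):\phi(0)=\phi'(0)=0\}$ and let $\|\cdot\|$ be the norm of $L^2(0,1)$. For $\eta=e^{i(kx-\Omega t)}$ and the stream function $\phi(z)\eta$, the linearization of \eqref{weak} is
\begin{equation}\label{OS}
\cB_{k,\Omega}(\phi,\chi)=2\chi'(1)-ikP\chi(1)\quad\text{for all }\chi\in V,\qquad P=G+Sk^2,
\end{equation}
with the bilinear forms
\begin{align*}
\cV_k(\phi,\chi)&=\int_0^1(\phi''+k^2\phi)(\chi''+k^2\chi)+4k^2\phi'\chi'\,dz,\\
\cB_{k,\Omega}(\phi,\chi)&=\cV_k(\phi,\chi)+iR\int_0^1(kU-\Omega)(\phi'\chi'+k^2\phi\chi)-kU'\phi\chi'\,dz .
\end{align*}
We abbreviate $\cV_k(\phi)=\cV_k(\phi,\bar\phi)$. The next lemma combines Korn's inequality with the Reynolds--Orr energy method.

\begin{lemma}\label{coercive}
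Let $0<R\le26$, $k,\Omega\in\R$ and $\phi\in V$. Then
\[
\cV_k(\phi)\ge\tfrac14\big(\|\phi''\|^2+k^4\|\phi\|^2\big)+k^2\|\phi'\|^2,\qquad
\Re\cB_{k,\Omega}(\phi,\bar\phi)\ge\tfrac1{33}\cV_k(\phi).
\]
\end{lemma}

\begin{proof}
Put $I_j=\|\partial_z^j\phi\|$. Integration by parts gives
\[
\cV_k(\phi)=I_2^2+2k^2I_1^2+k^4I_0^2+2k^2\Re\big(\phi'(1)\bar\phi(1)\big).
\]
Since $|\phi(1)|^2\le2I_0I_1$ and $|\phi'(1)|^2\le2I_1I_2$, the last term is at most $4k^2I_1^2+\frac12(I_2^2+k^4I_0^2)$ in modulus. Adding the inequality $\cV_k(\phi)\ge4k^2I_1^2$ yields the first claim.

For the second, let $g=\phi''+k^2\phi$. Then $\phi(z)=\int_0^zk^{-1}\sin(k(z-z'))g(z')\,dz'$, so that $|\phi(z)|^2\le\frac13z^3\|g\|^2$ and $\|(1-z)\phi\|^2\le\frac1{180}\|g\|^2$. As $U'=2(1-z)$ and $\cV_k(\phi)\ge4|k|I_1\|g\|$, we find
\[
\big|\Re\cB_{k,\Omega}(\phi,\bar\phi)-\cV_k(\phi)\big|\le R|k|\int_0^1|U'\phi\phi'|\,dz\le\frac{R}{\sqrt{720}}\cV_k(\phi).
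\]
Finally, $1-26/\sqrt{720}>1/33$.
\end{proof}

Hence \eqref{OS} has a unique solution $\phi$ for all real $k,\Omega$. We define the linear flux and the dispersion function by
\[
q(k,\Omega)=1+\phi(1),\qquad d(k,\gamma)=q(k,k\gamma)-\gamma .
\]
By \eqref{mass}, neutral waves with wave number $k\ne0$ and phase velocity $\gamma$ correspond to real zeros of $d$.

\subsection{The neutral wave}

In the next two lemmas, and in Lemma \ref{sign}, the symbols $O(\cdot)$ stand for \emph{real} quantities. We write $Z\doteq Z_0$ if $Z=Z_0+O(k_0^2)+iO(k_0R)$ with $Z_0\in\R$. This relation is preserved under products, because $R\le26$.

\begin{lemma}\label{neutral}
Assume \eqref{H}. The only real zeros of $d$ with $k\ne0$ are $(\pm k_0,\gamma_0)$, where
\[
k_0^2=\frac{8(R-R_c)}{5RW}\big(1+O(W^{-1})\big),\qquad\gamma_0=2-2k_0^2+O(k_0^4).
\]
Evaluating derivatives at $(k_0,\gamma_0)$, put
\[
\sigma=Sk_0^3,\qquad e=-1/\partial_\gamma d,\qquad c_g=\gamma_0+e\,k_0\partial_kd,\qquad d_2=d(2k_0,\gamma_0).
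\]
Then $e\doteq1$ and
\begin{equation}\label{cg}
c_g=2+O(k_0^2)-\tfrac23i\sigma\big(1+O(W^{-1})\big),\qquad d_2=O(k_0^2)-2i\sigma\big(1+O(W^{-1})\big).
\end{equation}
Moreover, $d(0,\gamma)=2-\gamma$ and $\partial_kd(0,2)=ib$ with $b=\frac8{15}(R-R_c)>0$.
\end{lemma}

\begin{proof}
For $\Omega=k\gamma$ we write $\cB_{k,\Omega}=\cV_k+ikR\,\cI$, and we put $\varpi=P/R=G/R+Wk^2$. Since $d(-k,\gamma)=\overline{d(k,\gamma)}$, we may take $k>0$.

\emph{Step 1: neutral waves are long.} Let $d(k,\gamma)=0$, so that $\phi(1)=\gamma-1$ is real. We take $\chi=\bar\phi$ in \eqref{OS} and use Lemma \ref{coercive}. This gives $\cV_k(\phi)\le66|\phi'(1)|\le C\cV_k(\phi)^{1/2}$. Hence $\cV_k(\phi)\le C$ and $|\gamma|\le C$.

Let $\chi_k\in V$ be the real function with $\cV_k(\psi,\chi_k)=\psi(1)$ for all $\psi\in V$. The choice $\psi=z^2e^{-k(1-z)}$ shows that $\chi_k(1)=\cV_k(\chi_k)\ge C^{-1}(1+k)^{-3}$. The imaginary part of \eqref{OS} with $\chi=\chi_k$ gives
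\[
\varpi\,\cV_k(\chi_k)=-\Re\cI(\phi,\chi_k)\le C(1+k)^{-2}\cV_k(\phi)^{1/2}\cV_k(\chi_k)^{1/2}.
\]
Therefore $\varpi\le C$, and so $k^2\le C/W$.

\emph{Step 2: long-wave expansion.} We regard $\varpi$ as an independent variable and restrict $(\gamma,\varpi)$ to a large compact set. The problem \eqref{OS} is polynomial in $k^2$, $ikR$, $\gamma$ and $\varpi$, with real coefficients. At $k=0$ its solution is $z^2$. For small $k$ it follows that
\[
d=d^r+ikR\,d^i,
\]
where $d^r$ and $d^i$ are real analytic functions of $(k^2,\gamma,\varpi)$, uniformly in $R\in[0,26]$. Also, $\phi=z^2+ikR\psi$ up to terms of order $k^2$, with a real function $\psi\in V$.

The function $\chi_*=\frac12z^2-\frac16z^3$ satisfies $\int\phi''\chi_*''=\phi(1)$, $\chi_*'=U/2$ and $\chi_*(1)=\frac13$. We test \eqref{OS} with it. Denoting by $\cI_0$ the form $\cI$ at $k=0$, we have
\[
\int_0^12\chi_*+z^2\chi_*''+8z\chi_*'\,dz=2,\qquad \cI_0(z^2,\chi)=-\int_0^1\big(2U+2(\gamma-2)z\big)\chi'\,dz .
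\]
With $\int U^2=\frac8{15}$ and $\int zU=\frac5{12}$, this yields
\begin{equation}\label{dexp}
\begin{aligned}
d^r&=2-\gamma+k^2\big(-2+R^2\cI_0(\psi,\chi_*)\big)+O(k^4),\\
d^i&=\tfrac8{15}-\tfrac13\varpi+\tfrac5{12}(\gamma-2)+O(k^2).
\end{aligned}
\end{equation}
At $(\gamma,\varpi)=(2,\frac85)$ we have $\psi'''=\frac85-2U$ and $\psi''(1)=0$. With $\bar z=1-z$ this gives $\psi'=\frac1{30}(1-6\bar z^2+5\bar z^4)$, and an integration by parts shows that
\[
\cI_0(\psi,\chi_*)=\int_0^1\big(\tfrac34U^2-U-\tfrac14\big)\psi'\,dz
=\frac1{30}\int_0^1\big(-\tfrac12-\tfrac12\bar z^2+\tfrac34\bar z^4\big)(1-6\bar z^2+5\bar z^4)\,d\bar z=0 .
\]

\emph{Step 3: the zero.} For small $k$, the system $d^r=d^i=0$ is a $C^1$-small perturbation of an invertible affine system for $(\gamma,\varpi)$. Its unique solution in the compact set is analytic in $k^2$ and satisfies $\gamma=2-2k^2+O(k^4)$ and $\varpi=\varpi_0(k^2)=\frac85+O(k^2)$. It remains to solve $G/R+Wk^2=\varpi_0(k^2)$. The difference of the two sides equals $-\frac85(1-R_c/R)$ at $k=0$, and its derivative with respect to $k^2$ is $W+O(1)$. This proves the statements on $k_0$ and $\gamma_0$.

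\emph{Step 4: derivatives.} By \eqref{dexp}, $\partial_\gamma d\doteq-1$. Since $k\partial_k\varpi=2Wk^2=O(1)$, $\partial_\varpi d^r=O(k^2)$ and $d^i=0$ at the neutral wave, we get
\[
k_0\partial_kd=O(k_0^2)+ik_0R\big(-\tfrac23Wk_0^2+O(k_0^2)\big).
\]
Doubling $k_0$ increases $\varpi$ by $3Wk_0^2$, so $d_2=O(k_0^2)+2ik_0R(-Wk_0^2+O(k_0^2))$. Now \eqref{cg} follows from
\begin{equation}\label{sizes}
k_0^3R=\sigma/W,\qquad \sigma=O(k_0R),\qquad k_0R\,\sigma=O(k_0^2),\qquad k_0^2=O(W^{-1}).
\end{equation}
The last assertion of the lemma is contained in \eqref{dexp}.
\end{proof}

\subsection{The nonlinear flux}

Let $\omega=k_0(\gamma_0-c)$ and $\vartheta=k_0\xi-\tau=k_0(x-\gamma_0t)$, and consider
\[
\eta=B+\big(Ae^{i\vartheta}+A_2e^{2i\vartheta}+c.c.\big).
\]
We expand \eqref{weak} in powers of $\eta$. At each order we meet finitely many problems for the forms $\cB_{mk_0,mk_0\gamma_0}$, $m\in\mathbb Z$, and these are uniquely solvable. The resulting power series for $Q$ does not depend on $c$. We name the following quadratic and cubic terms in it:
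\begin{equation}\label{qs}
2B^2+q_0|A|^2,\qquad \big(q_1BA+q_3|A|^2A+q_4A_2\bar A\big)e^{i\vartheta},\qquad q_2A^2e^{2i\vartheta}.
\end{equation}
The coefficient of $B^2$ is exact, since a constant $\eta$ is a flat film.

\begin{lemma}\label{flux}
Assume \eqref{H}. Then $q_0$ is real, $q_0\doteq q_1\doteq q_4\doteq4$, and $q_2\doteq q_3\doteq2$.
\end{lemma}

\begin{proof}
Substitute $\partial_x=k\partial_\vartheta$ and $\partial_t=-k\gamma\partial_\vartheta$ in \eqref{weak}. The resulting problem, including \eqref{flat}, depends on the parameters only through $\gamma$, $k^2$ and $\mathbf r=(kR,kG,k^3S)$, and this dependence is analytic. Hence each $q_j$ is analytic in $(k^2,\mathbf r,\gamma)$ near $(0,0,2)$. For $k^2=0$ and $\mathbf r=0$ the solution is $\phi=\eta y^2$, which gives $Q=2\eta+2\eta^2+\frac23\eta^3$ and the stated leading values.

The reflection $\vartheta\mapsto-\vartheta$ replaces $\mathbf r$ by $-\mathbf r$ and $q_j$ by $\bar q_j$. Thus $\Re q_j$ is even and $\Im q_j$ is odd in $\mathbf r$. At the neutral wave $|\mathbf r|=O(k_0R)$, which proves the estimates. Finally, $q_0$ is real because $Q$ is real.
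\end{proof}

\section{Spatial dynamics and center manifold result}\label{sec3}

We fix parameters satisfying \eqref{H}, a speed $c_*\neq\gamma_0$, and the frequency
\[
\omega_*=k_0(\gamma_0-c_*)\ne0 .
\]
In Scenario I we have $c_*\ne2$. In Scenario II we have $c_*=2$, which is allowed because $\gamma_0<2$. The small parameters are $\mu=(\mu_1,\mu_2)=(\omega-\omega_*,c-c_*)$. In this section, constants may depend on $R,G,S$ and $c_*$.

\subsection{Function spaces and spectrum}

Suppose that a Hilbert space carries equivalent norms $|\cdot|_{k,n}$ with $|\cdot|_{k+l,n}\le C(1+|l|)^C|\cdot|_{k,n}$. We associate to them the space $\mathcal X$ of distributions in $(\xi,\tau)$ with
\[
\|w\|_{\mathcal X}^2=\sum_n\int|\hat w(k,n)|_{k,n}^2\,dk<\infty .
\]
Multiplication by a function in $C_c^\infty(\R)$ is bounded on $\mathcal X$. Fix such a function $\rho\ge0$ whose integer translates sum to one, and write $\rho_a=\rho(\cdot-a)$. For $\nu\ge0$, the space $\mathcal X_\nu$ is defined by the norm
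\[
\|w\|_\nu=\sup_{a\in\R}e^{-\nu|a|}\|\rho_aw\|_{\mathcal X}.
\]
Thus $\mathcal X_0$ contains fronts and periodic waves. We also use the space $C_\nu$ of continuous functions with norm $\sup_\xi e^{-\nu|\xi|}|a(\xi)|$. Parameters carry their Euclidean norm for every $\nu$.

Let $\nu_0>0$ be small; we decrease it finitely many times. We call a map \emph{admissible} if it is a power series $\sum_{m\ge1}\mathcal F_m(w,\dots,w)$ of multilinear maps that commute with translations in $\xi$ and $\tau$ and satisfy
\[
\|\mathcal F_m(w_1,\dots,w_m)\|_{\nu_1+\dots+\nu_m}\le C^m\prod_i\|w_i\|_{\nu_i}\qquad\text{for }\nu_i\ge0,\ \sum_i\nu_i\le\nu_0 .
\]
Such a map is analytic near zero in the $0$-norm, and there it is Lipschitz in every $\nu$-norm with $\nu\le\nu_0$. We use three facts, where $D=-i\partial_\xi$.
\begin{enumerate}
\item[(a)] Let a symbol $\mathfrak m(k,n)$ be holomorphic in $|\Im k|\le2\nu_0$ and uniformly bounded between the norms at $(\Re k,n)$. Then $\mathfrak m(D)$ is admissible. Indeed, shifting the contour gives $\|\rho_a\mathfrak m(D)\rho_jw\|\le Ce^{-2\nu_0|a-j|}\|\rho_jw\|$, and we sum over $j\in\mathbb Z$.
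\item[(b)] A pointwise product that is bounded on the spaces $\mathcal X$ is admissible, because it is local. The same holds for convergent power series in an algebra.
\item[(c)] Compositions of admissible maps are admissible. If $\mathcal F(w,u)$ is admissible and $D_w\mathcal F(0,0)=0$, then the unique small solution $w(u)$ of $w=\mathcal F(w,u)$ is admissible. Indeed, its Taylor coefficients are sums of compositions of the $\mathcal F_m$, and the usual majorant estimate applies to all choices of the $\nu_i$ at once.
\end{enumerate}

Let $X^s(Z)$ be the space associated to the norms $\Lambda^s\|\cdot\|_Z$, and let $X^s=X^s(\C)$. The weight $\Lambda$ is subadditive, and $\Lambda^{-s}$ is square integrable for $s>3/2$. For such $s$, Young's inequality shows that $X^s$ and
\[
\mathcal A=X^{s+1}(L^2)\cap X^s(H^1)
\]
are algebras, and that $X^s(H^1)\cdot X^s(L^2)\subset X^s(L^2)$. Here $L^2$ and $H^1$ refer to $z\in(0,1)$. We fix a large integer $s$. On $V$ we use the norms
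\[
|\phi|_{k,n}^2=\|\phi''\|^2+\Lambda^2\big(\|\phi'\|^2+k^2\|\phi\|^2\big).
\]
They satisfy
\begin{equation}\label{trace}
\Lambda\|(\chi',k\chi)\|+\|(\chi'',k\chi',k^2\chi)\|+\Lambda^{1/2}\big(|\chi'(1)|+(1+|k|)|\chi(1)|\big)\le C|\chi|_{k,n}.
\end{equation}
Let $E$ be the space associated to $\Lambda^s|\cdot|_{k,n}$, and $F$ the space associated to $\Lambda^s$ times the dual norms on $V'$. Finally, let $\Pi$ be the average in $\tau$ and $\mathcal D=\partial_\xi+\Pi$.

\begin{lemma}\label{eliminate}
For small $\eta\in X_0^{s+3/2}$ and small $\mu$, equation \eqref{weak} has a unique small solution $\phi\in E_0$. The map $(\eta,\mu)\mapsto\phi$ is admissible, and so is $(\eta,\mu)\mapsto\mathcal DQ$ with values in $X^{s+1/2}$.
\end{lemma}

\begin{proof}
By \eqref{flat} and (a), $\te\in X^{s+2-j}(H^j)$ for $0\le j\le3$, in the weighted sense used throughout this proof. With $\nabla=(\partial_\xi,\partial_z)$, it follows that
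\[
\te,\ \nabla\te,\ \nabla\phi,\ \bw\in\mathcal A,\qquad T\te,\ \nabla^2\te\in X^{s-1}(H^1),\qquad T\bw\in X^{s-1}(L^2).
\]
By \eqref{chain}, equation \eqref{weak} has the form
\[
\iint\mathbf F\cdot\nabla\chi+\mathbb F:\nabla^2\chi\;d\xi\,dz+\int_{z=1}\mathbf g\cdot\nabla\chi\;d\xi=0 .
\]
Up to factors that are analytic in $(z,\te,\nabla\te)$, its coefficients consist of the following terms:
\begin{itemize}
\item $\mathbb F$ consists of $\nabla\bw$, so $\mathbb F\in X^s(L^2)$;
\item $\mathbf F$ consists of $T\bw$, $(T\te)\bw_z$, $\nabla^2\te\,\nabla\bw$, $\bw\nabla\bw$, $\nabla\bw$ and $\bw$, so $\mathbf F\in X^{s-1}(L^2)$;
\item $\mathbf g$ consists of $\eta$ and $\kappa$, so $\mathbf g\in X^{s-1/2}$.
\end{itemize}
By \eqref{trace}, the left-hand side is therefore an admissible map of $(\phi,\eta,\mu)$ into $F$.

Its derivative with respect to $\phi$ at the origin has the symbol $\cB_{k,\Omega}$ with $\Omega=n\omega_*+c_*k$. For real $k$,
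\[
\Im\cB_{k,\Omega}(\phi,\bar\phi)=-R\Omega\big(\|\phi'\|^2+k^2\|\phi\|^2\big)+O(\cV_k(\phi)).
\]
Since $\omega_*\neq0$, we have $|n|\le C(|\Omega|+|k|)$. Together with Lemma \ref{coercive}, this gives
\[
|\cB_{k,\Omega}(\phi,\bar\phi)|\ge C^{-1}|\phi|_{k,n}^2,\qquad|\cB_{k,\Omega}(\phi,\chi)|\le C|\phi|_{k,n}|\chi|_{k,n}.
\]
Replacing $k$ by $k+il$ changes the form by at most $C|l|$ in these norms. By the Lax--Milgram lemma, its inverse is thus holomorphic and uniformly bounded in a strip. Now (a) and (c) give $\phi$, and \eqref{trace} gives the statement on $\mathcal DQ$.
\end{proof}

In the interior, \eqref{weak} is a fourth order equation for $\phi$ in which the coefficient of $\partial_z^4\phi$ is close to one. Solving for this term gains derivatives in $z$, each at the cost of a fixed number of derivatives in $(\xi,\tau)$. We choose $s$ so large that $\phi$ is of class $C^4$. The solutions obtained below are then classical.

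It remains to solve \eqref{mass}. Its $\tau$-average states that $\Pi(Q-c\eta)$ is constant, and we set this constant to zero. For bounded functions the resulting problem is equivalent to $\omega\eta_\tau+\mathcal D(Q-c\eta)=0$, since $1+\partial_\xi$ has no bounded kernel. A similar device is used in \cite{ST}. We multiply by $\omega_*/\omega$, so that the term $\eta_\tau$ does not depend on $\mu$, and arrive at
\begin{equation}\label{scalar}
L(D)\eta=\cN(\eta,\mu),\qquad L(k,n)=-in\omega_*+(ik+\delta_{n0})\big(q(k,n\omega_*+c_*k)-c_*\big).
\end{equation}
Here $\cN$ is admissible from $X^{s+3/2}$ to $X^{s+1/2}$, $\cN(0,\mu)=0$ and $D_\eta\cN(0,0)=0$. The spatial eigenvalues are the numbers $ik$ with $L(k,n)=0$.

\begin{lemma}\label{gap}
Let $\mathcal J=\{\pm1\}$ in Scenario I and $\mathcal J=\{0,\pm1\}$ in Scenario II. If $\nu_0$ is small, the only zeros of $L$ in $|\Im k|\le2\nu_0$ are $(jk_0,j)$ with $j\in\mathcal J$. They are simple, and the derivatives $L_j'=\partial_kL(jk_0,j)$ are given by
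\[
L_1'=i(c_g-c_*)/e,\qquad L_0'=ib .
\]
Outside a compact subset of this strip, $|L|\ge C^{-1}\Lambda(\Re k,n)$.
\end{lemma}

\begin{proof}
We have $L(0,n)=-in\omega_*$ for $n\neq0$, $L(0,0)=2-c_*$, and
\[
L(k,n)=(ik+\delta_{n0})\,d(k,c_*+n\omega_*/k)\qquad\text{for }k\ne0 .
\]
By Lemma \ref{neutral}, a zero with real $k\ne0$ has $k=\pm k_0$ and $n\omega_*=\pm k_0(\gamma_0-c_*)=\pm\omega_*$. Hence $n=\pm1$. The formulas for $L_j'$ follow by differentiation, and $L_1'\ne0$ because $\Im c_g<0$.

Next, write the solution of \eqref{OS} as $\phi=\phi_1-ikP\phi_2$, where $\cB(\phi_1,\chi)=2\chi'(1)$ and $\cB(\phi_2,\chi)=\chi(1)$. By \eqref{trace} and the proof of Lemma \ref{eliminate}, we have in a strip
\begin{equation}\label{upper}
|k\phi_1(1)|\le C\Lambda^{-1},\qquad|L+in\omega_*|\le C_1\Lambda .
\end{equation}
Let $k$ be real and $\Lambda$ large. If $|n\omega_*|\ge2C_1\Lambda$, then $|L|\ge C_1\Lambda$. Otherwise $|n|\le C\Lambda$, because $\omega_*\ne0$, and this forces $|k|\ge\Lambda/2$. In that case, testing with $\chi=z^2e^{-|k|(1-z)}$ gives $|\phi_2|_{k,n}\ge C^{-1}|k|^{-3/2}$. By Lemma \ref{coercive},
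\[
\Re\phi_2(1)=\Re\cB(\phi_2,\bar\phi_2)\ge C^{-1}|\phi_2|_{k,n}^2\ge C^{-1}|k|^{-3}.
\]
Consequently,
\[
|L|\ge\Re(ikq)\ge k^2P\,\Re\phi_2(1)-C\ge C^{-1}S|k|-C .
\]
This proves the lower bound for real $k$. By \eqref{upper} and Cauchy's estimate, $|\partial_kL|\le C\Lambda$, so the bound persists in a thin strip. The remaining compact set contains finitely many zeros, and we decrease $\nu_0$ to exclude the non-real ones.
\end{proof}

\subsection{Center manifold result}

Let $g_j(k)=e^{-(k-jk_0)^2}$. By Lemma \ref{gap},
\begin{equation}\label{split}
\frac1{L(k,n)}=\sum_{j\in\mathcal J}\frac{\delta_{nj}\,g_j(k)^2}{L_j'\,(k-jk_0)}+K(k,n),
\end{equation}
where $K$ is holomorphic in the strip and $|K|\le C\Lambda^{-1}$. Denote by $\cN_j$ the coefficient of $e^{-ij\tau}$ in $\cN$. For bounded continuous functions $a_j(\xi)$ with $a_{-j}=\bar a_j$, consider the system
\begin{subequations}\label{sys}
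\begin{align}
\eta&=\sum_{j\in\mathcal J}\big(g_j(D)a_j\big)e^{-ij\tau}+K(D)\cN(\eta,\mu),\label{sysa}\\
a_j'&=ijk_0a_j+\frac{i}{L_j'}\,g_j(D)\cN_j(\eta,\mu).\label{sysb}
\end{align}
\end{subequations}
Applying $L(D)$ to \eqref{sysa} and using \eqref{split}, we see that every solution of \eqref{sys} solves \eqref{scalar}. Conversely, let $\eta$ be a small solution of \eqref{scalar}. We apply the holomorphic multiplier $1/L$ to the modes $n\notin\mathcal J$ and $(k-jk_0)/L$ to the mode $j\in\mathcal J$. This shows that $\eta-K(D)\cN=\sum_jb_je^{-ij\tau}$ with $(D-jk_0)b_j=g_j(D)^2\cN_j/L_j'$. Then \eqref{sys} holds with
\[
a_j=b_j+\Big(\frac{(1-g_j)g_j}{L_j'\,(k-jk_0)}\Big)(D)\,\cN_j .
\]

We write $\ba=a_1=A\in\C$ in Scenario I and $\ba=(a_1,a_0)=(A,B)\in\C\times\R$ in Scenario II. The multiplier $K(D)$ maps $X^{s+1/2}$ to $X^{s+3/2}$, and the $g_j(D)$ are convolutions with modulated Gaussians. By (c), equation \eqref{sysa} therefore has an admissible solution $\eta=\mathcal H(\ba,\mu)$. Inserting it into \eqref{sysb} gives the nonlocal equation
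\begin{equation}\label{nonlocal}
\ba'=L_c\ba+\cR(\ba,\mu),\qquad L_c(A,B)=(ik_0A,0).
\end{equation}
The map $\cR$ is admissible on the spaces $C_\nu$, with $\cR(0,\mu)=0$ and $D_\ba\cR(0,0)=0$. Translations in $\tau$ act as rotations of $A$, and $\cR$ commutes with them. In particular, $\cR$ is odd in $\ba$ in Scenario I.

We put $l=2$ in Scenario I and $l=1$ in Scenario II, and write $\mu=\eps^l\hat\mu$. Then
\[
\cR^\eps(\ba,\hat\mu):=\eps^{-1-l}\cR(\eps\ba,\eps^l\hat\mu)=\cR^0(\ba,\hat\mu)+O(\eps),
\]
where $\cR^0$ is a polynomial. On bounded subsets of $C_0$, the remainder is $O(\eps)$ together with its Lipschitz constant in every $C_\nu$, $\nu\le\nu_0$. We define
\[
f_0(\ba_0,\hat\mu)=\cR^0(e^{L_c\,\cdot}\,\ba_0,\hat\mu)(0).
\]

\begin{lemma}\label{CM}
Let $N>0$ and let $\eps>0$ be sufficiently small. For $|\hat\mu|\le N$ there is a Lipschitz vector field $f_\eps(\cdot,\hat\mu)$ on the ball $|\ba|\le N$ with the following properties.
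\begin{enumerate}
\item[(i)] It is continuous in $\hat\mu$, commutes with rotations of $A$ and vanishes at $\ba=0$. The difference $f_\eps-f_0$ and its Lipschitz constant are $O(\eps)$.
\item[(ii)] A function $\ba$ with values in the ball solves
\begin{equation}\label{red}
\ba'=L_c\ba+\eps^lf_\eps(\ba,\hat\mu)
\end{equation}
on $\R$ if and only if $\eps\ba$ solves \eqref{nonlocal}. It then gives a solution of \eqref{NS} with
\[
\eta=\mathcal H(\eps\ba,\mu)=\eps\big(B+Ae^{-i\tau}+\bar Ae^{i\tau}\big)+O(\eps^2),
\]
where $B$ is absent in Scenario I.
\item[(iii)] This correspondence commutes with translations in $\xi$ and $\tau$. If two solutions in the ball approach each other exponentially as $\xi\to+\infty$ or $\xi\to-\infty$, then so do the corresponding pairs $(\phi,\eta)$, uniformly in $\tau$ and $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We suppress $\hat\mu$ and put $\nu=\nu_0/2$. Let $\Theta$ be a smooth, compactly supported map that commutes with rotations and equals the identity on the ball. The right-hand side of
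\[
\ba(\xi)=e^{L_c\xi}\ba_0+\eps^l\int_0^\xi e^{L_c(\xi-\xi')}\cR^\eps(\Theta\circ\ba)(\xi')\,d\xi'
\]
is a contraction on $C_\nu$ with constant $O(\eps^l)$. Its fixed point has the form $\ba[\ba_0]=e^{L_c\,\cdot}\ba_0+\mathbf r[\ba_0]$. The map $\mathbf r$ into $C_\nu$ is $O(\eps^l)$, and so is its Lipschitz constant. We set
\[
f_\eps(\ba_0)=\cR^\eps(\Theta\circ\ba[\ba_0])(0).
\]
By uniqueness, a translate of a fixed point is again a fixed point, with the translated initial value. Hence $\ba[\ba_0]$ solves \eqref{red}. As $f_\eps$ is Lipschitz, it is the only solution with this initial value. The cut-off is inactive for functions with values in the ball, which proves the equivalence in (ii). The expansion of $\eta$ follows from \eqref{sysa}, since $(e^{-ijk_0\xi}a_j)'=O(\eps)$ implies $g_j(D)a_j=a_j+O(\eps)$.

Equivariance, continuity in $\hat\mu$ and $f_\eps(0)=0$ are inherited from the fixed point equation. For the estimate in (i), we may replace $\cR^\eps$ by $\cR^0$ at the cost of $O(\eps)$. Let $\mathcal G(\ba)=\cR^0(\Theta\circ\ba)(0)$. Since $2\nu\le\nu_0$, admissibility shows that $\mathcal G$ is differentiable on $C_\nu$, with
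\[
|D\mathcal G(\ba)\mathbf h|\le C\|\mathbf h\|_\nu,\qquad
|(D\mathcal G(\ba)-D\mathcal G(\tilde\ba))\mathbf h|\le C\|\ba-\tilde\ba\|_\nu\|\mathbf h\|_\nu .
\]
Therefore $\mathcal G(e^{L_c\,\cdot}\ba_0+\mathbf r[\ba_0])-\mathcal G(e^{L_c\,\cdot}\ba_0)$ and its Lipschitz constant in $\ba_0$ are $O(\eps^l)$. This proves (i).

Finally, the map $\ba\mapsto(\phi,\eta)$ commutes with translations and is Lipschitz in the $\nu$-norms. We apply it to the translates $\ba(\cdot+\xi)$ and $\tilde\ba(\cdot+\xi)$ of two solutions as in (iii). Their distance in $C_\nu$ decays exponentially, and (iii) follows.
\end{proof}

\section{Reduced equations and heteroclinic connections}\label{sec4}

To find $f_0$ we evaluate $\cR$ on $(Ae^{ik_0\xi},B)$ with constants $A$ and $B$. All terms are then functions of $\vartheta=k_0\xi-\tau$, so the coefficients \eqref{qs} apply, and $g_j(D)$ acts as the identity on the $j$-th harmonic. The linear part of \eqref{scalar} on the first harmonic is
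\[
\frac{\omega_*}{\omega}\,ik_0\,d(k_0,c+\omega/k_0)=-\frac ie(\mu_1+k_0\mu_2)+O(|\mu|^2).
\]
Let $\mathcal Q\,Ae^{i\vartheta}$ be the leading nonlinear contribution to the first harmonic of $Q$. By \eqref{sysb} and Lemma \ref{gap}, the $A$-component of $f_0$ is
\begin{equation}\label{fA}
\frac{i}{c_g-c_*}\big(\hat\mu_1+k_0\hat\mu_2-k_0e\,\mathcal Q\big)A .
\end{equation}
In both scenarios we put
\[
\alpha=\Re\frac{i}{c_g-c_*}=\frac{\Im c_g}{|c_g-c_*|^2}<0 .
\]
Since $f_\eps$ commutes with rotations, we can write $A=re^{i\varphi}$ and obtain a closed Lipschitz system for $(r,B)$. The phase then satisfies
\begin{equation}\label{phase}
\varphi'=k_0+\eps^l\,r^{-1}\Im f_\eps^A(r,B)=k_0+O(\eps^l),
\end{equation}
where $f^A_\eps$ is the $A$-component of $f_\eps$.

\subsection{Scenario I}

Let $c=c_*$ with $|c-2|\ge Mk_0^2$ and $M\ge3$, so that $c\ne\gamma_0$. We put $\iota=\operatorname{sign}(c-2)$ and $\hat\mu=(\iota,0)$.

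\subsubsection{Derivation of the reduced equation}

On the harmonics $0$ and $2$ we have $K=1/L$. At second order, \eqref{sysa} therefore gives
\[
B=\frac{q_0|A|^2}{c-2},\qquad A_2=-\frac{q_2A^2}{d_2}.
\]
The correction of the first harmonic has order $|\mu||A|+|A|^3$ and does not enter $f_0$. Thus $\mathcal Q=\Gamma|A|^2$ with
\[
\Gamma=q_3+\frac{q_0q_1}{c-2}-\frac{q_2q_4}{d_2}.
\]
In the variable $\zeta=\eps^2\xi$, the radial equation reads
\begin{equation}\label{radial}
\dot r=r(\iota\alpha+\beta r^2)+O(\eps),\qquad\beta=k_0\Im\frac{e\Gamma}{c_g-c}.
\end{equation}
The remainder vanishes at $r=0$ and has Lipschitz constant $O(\eps)$.

\begin{lemma}\label{sign}
If the absolute constants $M$ and $W_*$ are large enough, then $\iota\beta>0$.
\end{lemma}

\begin{proof}
Write $k=k_0$, $\delta=c-2$ and $w=\overline{c_g-c}$, so that $\beta=k|w|^{-2}\Im(e\Gamma w)$. We denote by $o(1)$ real quantities that tend to zero as $M,W\to\infty$, uniformly in all other parameters. By \eqref{cg},
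\[
w=-\delta(1+o(1))+\tfrac23i\sigma(1+o(1)),\qquad \Im(\bar d_2w)=-2\sigma\delta(1+o(1)),\qquad\Re(\bar d_2w)=O(k^2|\delta|+\sigma^2).
\]
By \eqref{sizes}, $kR(k^2|\delta|+\sigma^2)=o(1)\sigma|\delta|$. Lemmas \ref{neutral} and \ref{flux} give $eq_2q_4\doteq8$, $eq_0q_1\doteq16$ and $eq_3\doteq2$. Hence
\[
\Im(e\Gamma w)=\frac{16\sigma\delta}{|d_2|^2}(1+o(1))+\frac{32\sigma}{3\delta}(1+o(1))+O\big(kR(1+|\delta|)\big).
\]
The first two terms have the sign of $\delta$. By the inequality of arithmetic and geometric means and $|d_2|\le1$, their sum is at least $\sigma(1+|\delta|)/|d_2|$ in modulus. The error term is negligible in comparison, because
\[
kR\,|d_2|/\sigma=O\big(kR(k^2+\sigma)/\sigma\big)=O(W^{-1}+kR)=o(1).\qedhere
\]
\end{proof}

\subsubsection{Heteroclinic orbits, their persistence and existence of modulating fronts}

Let $r_0=|\alpha/\beta|^{1/2}$ and take $N=1+2r_0$ in Lemma \ref{CM}. For $\eps=0$, equation \eqref{radial} has the hyperbolic equilibria $0$ and $r_0$, which are connected by
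\[
r(\zeta)=r_0\big(1+e^{2\iota|\alpha|\zeta}\big)^{-1/2}.
\]
For small $\eps$ the perturbation is small in the Lipschitz norm. The right-hand side of \eqref{radial} thus has exactly one zero $r_*=r_0+O(\eps)$ in $(0,2r_0]$, and its difference quotients near $0$ and $r_*$ are bounded away from zero. The orbit between $0$ and $r_*$ converges exponentially at both ends. After a translation, it tends uniformly to the explicit orbit as $\eps\to0$.

The right-hand side of \eqref{phase} is Lipschitz near $r_*$. As $\iota\xi\to-\infty$, the amplitude $A$ therefore converges exponentially to a solution $r_*e^{i(k_*\xi+\varphi_*)}$ of \eqref{red} with $k_*=k_0+O(\eps^2)$. By Lemma \ref{CM}(iii), this solution corresponds to a flow that depends only on $k_*\xi-\tau$ and $z$. That flow is a nonconstant periodic traveling wave with phase velocity $c+\omega/k_*$. We have proved the following result.

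\begin{theorem}\label{thmI}
Assume \eqref{H} and $|c-2|\ge Mk_0^2$, and let $\iota=\operatorname{sign}(c-2)$. There is an $\eps_0>0$ such that for $0<\eps<\eps_0$ the system \eqref{NS} has a classical solution that is time-periodic in the frame $\xi=x-ct$, with frequency $\omega=k_0(\gamma_0-c)+\iota\eps^2$. Its surface is
\[
h=1+2\eps r_0\big(1+e^{2\iota|\alpha|\eps^2\xi}\big)^{-1/2}\cos(\varphi(\xi)-\omega t)+o(\eps)
\]
uniformly in $(\xi,t)$, where $\varphi'=k_0+O(\eps^2)$. As $\iota\xi\to+\infty$, the solution converges exponentially to the flat film of depth $1$. As $\iota\xi\to-\infty$, it converges exponentially to a periodic traveling wave with wave number $k_*=k_0+O(\eps^2)$ and phase velocity $c_p=c+\omega/k_*\ne c$.
\end{theorem}

For large $W_*$ we have $Mk_0^2\le2$, so $c=0$ is allowed. This gives Theorem \ref{main1}.

\subsection{Scenario II}

Let $c_*=2$ and $c=2+4\eps+\frac83\eps^2$, so that $\hat\mu_2=4+O(\eps)$. The small constant solutions of $Q=c\eta$ are then exactly $\eta=0$ and $\eta=2\eps$. We keep $\hat\mu_1$, that is, the frequency, as a free parameter.

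\subsubsection{Derivation of the reduced system}

Now only quadratic terms enter $f_0$, and $\mathcal Q=q_1B$ in \eqref{fA}. The mean of $\cN$ is $\mu_2B-2B^2-q_0|A|^2$ to leading order, and $i/L_0'=1/b$. Up to terms that are $O(\eps)$ in the Lipschitz norm, we obtain
\[
\eps^{-1}r'=r\big(\alpha(\hat\mu_1+4k_0)+\alpha_1B\big),\qquad \eps^{-1}B'=b^{-1}\big(4B-2B^2-q_0r^2\big),
\]
where $\alpha_1=k_0\Im\big(eq_1/(c_g-2)\big)$. By \eqref{cg}, \eqref{sizes} and $eq_1\doteq4$,
\[
\Im\big(eq_1\overline{(c_g-2)}\big)=\tfrac83\sigma\big(1+O(W^{-1})\big).
\]
Hence $\alpha_1>0$ if $W_*$ is large. We substitute
\[
B=1+Y,\quad \varrho=(q_0/2)^{1/2}\,r,\quad\zeta=\frac{2\eps\xi}b,\quad\lambda=\frac{\alpha_1b}2>0,\quad m=\frac b2\big(\alpha(\hat\mu_1+4k_0)+\alpha_1\big).
\]
Since $\alpha\neq0$, we may use $m$ in place of $\hat\mu_1$. The reduced system becomes
\begin{equation}\label{planar}
\dot\varrho=\varrho(m+\lambda Y)+O(\eps),\qquad\dot Y=1-Y^2-\varrho^2+O(\eps),
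\end{equation}
and the axis $\varrho=0$ is invariant. For $\eps=0$ this is the quadratic normal form of the fold--Hopf bifurcation, see \cite[Section 7.4]{GH}.

\subsubsection{Heteroclinic orbits, their persistence and existence of pulsating bores}

Let $\eps=0$ and $|m|<\lambda$. Then $(\varrho,Y)=(0,\pm1)$ are saddles. For $m=0$ they are connected by the orbit
\begin{equation}\label{ellipse}
Y=-\tanh(\lambda\zeta),\qquad\varrho=\sqrt{1+\lambda}\,\operatorname{sech}(\lambda\zeta),
\end{equation}
which crosses $Y=0$ transversally. For small $m$, the unstable curve of $(0,1)$ and the stable curve of $(0,-1)$ in $\varrho>0$ thus meet $Y=0$ at nearby points $\varrho^u(m)$ and $\varrho^s(m)$. The function $Z=\varrho^2-(1+\lambda)(1-Y^2)$ satisfies
\[
\dot Z=-2YZ+2m\varrho^2 .
\]
On the unstable curve, $Y\to1$ and $Z\to0$ as $\zeta\to-\infty$, so variation of constants shows that $Z$ has the sign of $m$. On the stable curve, $Y\to-1$ and $Z\to0$ as $\zeta\to+\infty$, so $Z$ has the sign of $-m$. Hence $\varrho^u(m)-\varrho^s(m)$ has the sign of $m$.

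We now take $N$ in Lemma \ref{CM} so large that the ball contains a neighborhood of \eqref{ellipse} and all parameters with $|m|\le\lambda$ are allowed. By the Hadamard--Perron theorem, saddles persist under perturbations that are small in the Lipschitz norm. Their local stable and unstable curves depend continuously on the vector field, and orbits on them converge exponentially. For small $\eps>0$, the difference $\varrho^u-\varrho^s$ is therefore continuous in $m$, and it tends to its unperturbed value as $\eps\to0$. By the intermediate value theorem it vanishes at some $m(\eps)$ with $m(\eps)\to0$.

This gives a heteroclinic orbit of \eqref{planar} in $\varrho>0$, which tends uniformly to \eqref{ellipse} as $\eps\to0$. The perturbed saddles lie on the invariant axis. By Lemma \ref{CM}, they correspond to constant solutions $\eta$, which must be $2\eps$ and $0$. We have proved the following result, which contains Theorem \ref{main2}.

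\begin{theorem}\label{thmII}
Assume \eqref{H}. There is an $\eps_0>0$ such that for $0<\eps<\eps_0$ and $c=2+4\eps+\frac83\eps^2$ the system \eqref{NS} has a classical solution that is time-periodic in the frame $\xi=x-ct$, with frequency
\[
\omega=k_0(\gamma_0-2)-\eps(4k_0+\alpha_1/\alpha)+o(\eps).
\]
Its surface is
\[
h=1+\eps\big(1-\tanh(\alpha_1\eps\xi)\big)+2\eps\Big(\frac{2+\alpha_1b}{q_0}\Big)^{1/2}\operatorname{sech}(\alpha_1\eps\xi)\cos(\varphi(\xi)-\omega t)+o(\eps)
\]
uniformly in $(\xi,t)$, where $\varphi'=k_0+O(\eps)$. The solution converges exponentially to the flat film of depth $1+2\eps$ as $\xi\to-\infty$, and to the flat film of depth $1$ as $\xi\to+\infty$.
\end{theorem}

\begin{remark}\label{nosteady}
Conservation of mass forces a steady bore with these end states to travel with the same speed $c$ and to satisfy $Q=c\eta$. Suppose that its size in $E_0\times X_0^{s+3/2}$ is $O(\eps)$. Then it solves \eqref{sys}, and for large $N$ it is described by Lemma \ref{CM}, with $A=0$. On the axis $\varrho=0$, however, \eqref{planar} carries $Y$ from $-1$ to $1$, so the deeper film would lie downstream. Hence no such steady bore exists.
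\end{remark}

\end{document}
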